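\documentclass[12pt]{extarticle}
\usepackage{amsmath, amsthm, amssymb, hyperref}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}

\title{\textbf{The Hurwitz Form via Critical Values}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract} \noindent
The linear spaces of complementary dimension that are tangent to a
projective variety of degree $p \geq 2$ determine an irreducible hypersurface
in the Grassmannian. Its degree is $2p+2g-2$ when the variety is regular in
codimension one and has sectional genus $g$. We prove this theorem of Sturmfels
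by counting the critical values of a linear function on a curve,
without the theory of dual varieties.
\end{abstract}

\section{Introduction}

Solving a polynomial system often amounts to slicing a fixed variety with a
moving linear space. Let $X \subset \PP^n$ be an irreducible complex projective
variety of dimension $d \geq 1$ and degree $p$, with smooth locus $X_{\rm reg}$,
and let $L$ range over the Grassmannian $G = {\rm Gr}(d,\PP^n)$ of subspaces of
codimension $d$. For most $L$ the system has $p$ solutions.
Some of them collide when $L$ becomes tangent to $X$.

We call $L$ {\em tangent} to $X$ at $x \in X_{\rm reg}$ if it contains a line
through $x$ in the embedded tangent space $T_x X$. Write $\mathcal{T}_X \subset G$
for the set of subspaces that are tangent at some smooth point, and
$\mathcal{H}_X$ for its Zariski closure. A general subspace of codimension $d-1$
cuts $X$ in a curve, whose arithmetic genus $g$ is the {\em sectional genus} of $X$.
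Our aim is a short proof of the following result \cite[Theorem 1.1]{Stu}.

\begin{theorem}[Sturmfels] \label{thm:main}
Suppose that $p \geq 2$. Then $\mathcal{H}_X$ is irreducible of codimension one
in $G$, and its ideal is generated by an irreducible form ${\rm Hu}_X$ in the
Pl\"ucker coordinates. This form has degree $2p+2g-2$ whenever ${\rm Sing}(X)$
has codimension at least $2$ in~$X$.
\end{theorem}

The generator ${\rm Hu}_X$ is known as the {\em Hurwitz form}.
Our definition of $\mathcal{H}_X$ is that of the higher associated hypersurface
in \cite[Section 3.2.E]{GKZ}. It is the one used in the proof in \cite{Stu},
and in the later work \cite{BB, Bur, Koh, PSS}. The introduction of \cite{Stu}
speaks instead of all $L$ for which $L \cap X$ fails to be $p$ reduced points.
We show that the two sets agree for every normal variety, so the theorem then
holds with either definition. Without normality the second set can be reducible,
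and the theorem must be read as above.

The proof in \cite{Stu} has two halves. The first finds the codimension of
$\mathcal{H}_X$. It passes to the dual variety of $X \times \PP^{d-1}$ by the
Cayley trick, applies the product theorem of Weyman and Zelevinsky \cite{WZ},
which rests on Katz's dimension formula, and bounds the dual defect of $X$
by a corollary of biduality. The second half finds the degree. It cuts $X$ down
to a curve and quotes the degree of the hypersurface dual to that curve.
Kohn \cite{Koh} treats all higher associated hypersurfaces by the same route,
using polar degrees. Liu and Zhang \cite{LZ} derive related results on generic
projections from biduality. Pratt, Sodomaco and Sturmfels \cite{PSS} extend the
theorem to products of projective spaces.

We keep Sturmfels' reduction to a curve and dispense with the first half.
One count, of the tangent members of a general pencil, gives both the codimension
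and the degree. We prove that count directly, from the fact that
{\em the gradient of a critical value is the critical point}.
This identity is classical: it is the envelope formula behind the Legendre
transform and biduality. The lemma it yields is a version, for curves, of the
existence of Lefschetz pencils \cite{Kat}. Critical points of linear functions
on linear sections are also studied in \cite{MRWW}. Our contribution is to show
that this one differentiation can replace all the duality theory listed above.

Section 2 contains the complete proof of Theorem \ref{thm:main}.
Section 3, on which that proof does not depend, compares the two definitions.

\section{Critical values}

The mechanism is already visible for a conic.

\begin{example}[A conic] \rm
On the hyperbola $\{(s,1/s)\} \subset \CC^2$, the function $a_1x_1+a_2x_2$ has two
critical points, given by $s^2 = a_2/a_1$. The critical value $v = 2a_1 s$
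satisfies $v^2 = 4a_1a_2$. Its gradient with respect to $(a_1,a_2)$ is
$(2a_2/v,\,2a_1/v) = (s,1/s)$, which is the critical point.
The line $a_1x_1+a_2x_2 = t$ is tangent when $t = \pm v$,
so the Hurwitz form is $t^2-4a_1a_2$.
\hfill $\Diamond$
\end{example}

A {\em pencil} in $G$ consists of the subspaces that lie in a fixed $L'$ of
codimension $d-1$ and contain a fixed {\em base locus} of codimension $d+1$.
It is a line in the Pl\"ucker embedding. We use four textbook facts.

\begin{enumerate}[(F1), itemsep=2pt]
\item The ideal of an irreducible hypersurface in $G$ is generated by an irreducible
form, whose degree is the number of points of the hypersurface on a general pencil.
A general pencil misses any given subvariety of codimension $\geq 2$.
See \cite[Chapter 3, Proposition 2.1]{GKZ} and \cite[III.10.8]{Har}.
\item A dominant map between smooth irreducible varieties of equal dimension is a
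finite unramified covering over a dense Zariski open set
\cite[Exercise II.3.7 and III.10.7]{Har}.
\item (Bertini) A general subspace of codimension $d-1$ meets $X_{\rm reg}$
transversally in an irreducible curve \cite[Th\'eor\`eme 6.3]{Jou}.
\item (Riemann--Hurwitz) A map of degree $p$ from a smooth projective curve of genus $g$
to $\PP^1$ has $2p+2g-2$ critical points, counted with multiplicity \cite[IV.2.4]{Har}.
\end{enumerate}

A critical point has multiplicity one, or is {\em simple}, if the second derivative
is nonzero there. We write $a \cdot x = a_1x_1+\cdots+a_nx_n$.

\begin{lemma} \label{lem:crit}
Let $C \subset \CC^n$ be a smooth irreducible locally closed algebraic curve that is
not contained in a line. For a Euclidean dense set of $a \in \CC^n$, the function
$a \cdot x$ has a finite positive number of critical points on $C$, all simple,
and their critical values are distinct.
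\end{lemma}

\begin{proof}
The pairs $(x,a) \in C \times \CC^n$ such that $a$ annihilates the tangent direction
at $x$ form a vector bundle $E$ of rank $n-1$ over $C$. Thus $E$ is smooth and
irreducible of dimension $n$. The tangent direction of $C$ is not constant, so the image
of $E$ in $\CC^n$ contains two different hyperplanes. Being irreducible, it is dense.
By (F2), a dense open subset of $\CC^n$ is covered by balls on which the critical points
of $a \cdot x$ are $N \geq 1$ distinct points $c_1(a),\ldots,c_N(a)$ that
depend holomorphically on $a$. Let $v_i(a) = a \cdot c_i(a)$ be the critical values.

Locally write $c_i(a) = \gamma(s(a))$, where $\gamma$ parametrizes $C$ and
$\gamma' \neq 0$. Differentiating the identities $a \cdot \gamma'(s(a)) = 0$ and
$v_i(a) = a \cdot \gamma(s(a))$ with respect to $a$ gives
\begin{equation} \label{eq:key}
\gamma' + (a \cdot \gamma'')\, \nabla s \,=\, 0
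\qquad \hbox{and} \qquad
\nabla v_i \,=\, \gamma + (a \cdot \gamma')\, \nabla s \,=\, c_i .
\end{equation}
The first equation forces $a \cdot \gamma'' \neq 0$, so $c_i$ is simple.
By the second, the functions $v_1,\ldots,v_N$ have different gradients.
Hence the holomorphic function $\prod_{i<j} (v_i-v_j)$ is nonzero on a dense
subset of each ball.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The pairs consisting of a smooth point of $X$ and a tangent line at that point form a
$\PP^{d-1}$-bundle over $X_{\rm reg}$, of dimension $2d-1$. The subspaces containing a
given line form a Grassmannian of codimension $2d$ in $G$. So $\mathcal{T}_X$ is the
image of a Grassmann bundle that is irreducible of dimension $\dim G-1$.
It follows that $\mathcal{H}_X$ is irreducible of codimension $\geq 1$.
As $\mathcal{T}_X$ is constructible, the closure of
$\mathcal{H}_X \setminus \mathcal{T}_X$ has codimension $\geq 2$ in $G$.

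Take a general pencil with a general member $L_\infty$. In suitable coordinates it is
$$ L_t \,=\, L' \cap \{a \cdot x = t x_0\} \quad (t \in \CC),
\qquad L_\infty \,=\, L' \cap \{x_0 = 0\}. $$
By generality, the pencil misses $\mathcal{H}_X \setminus \mathcal{T}_X$, its base locus
misses $X$, the curve $C = X_{\rm reg} \cap L'$ is as in (F3), and $L_\infty$ meets $X$
transversally in $p$ smooth points. Therefore
$$ f \,=\, (a \cdot x)/x_0 \,:\, C \rightarrow \PP^1 $$
is a morphism with exactly $p$ poles, all simple. Since $p \geq 2$, the curve $C$ is not
contained in a line. Our generality conditions hold on an open set of pencils, so they
survive a small change of $a$. By Lemma \ref{lem:crit}, applied to
$C \setminus L_\infty$, we may thus assume that $f$ has exactly $N \geq 1$ critical
points, all simple, with $N$ distinct critical values.

For $x \in C$, the intersection $T_xX \cap L'$ is the line $T_xC$. Hence $L_t$ is tangent
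to $X$ at $x$ exactly when it contains $T_xC$, that is, when $x$ is a critical point of
$f$ with value $t$. So the pencil meets $\mathcal{H}_X$ in exactly $N$ points.
As $N \geq 1$, we conclude from (F1) that $\mathcal{H}_X$ is a hypersurface, and that its
ideal is generated by an irreducible form of degree $N$.

If ${\rm Sing}(X)$ has codimension at least $2$ in $X$, then $L'$ misses it.
In that case $C = X \cap L'$ is a smooth projective curve of genus $g$,
and (F4) gives $N = 2p+2g-2$.
\end{proof}

\section{Singular points}

Let $\mathcal{B}_X \subset G$ be the set of all $L$ for which the scheme $L \cap X$ is not
$p$ reduced points, and let $\mathcal{S}_X$ be the set of all $L$ that meet
${\rm Sing}(X)$. We claim that
\begin{equation} \label{eq:union}
\mathcal{B}_X \,=\, \mathcal{T}_X \cup \mathcal{S}_X \,=\, \mathcal{H}_X \cup \mathcal{S}_X .
\end{equation}
Indeed, $x$ is an isolated reduced point of $L \cap X$ if and only if the $d$ equations of
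$L$ generate the maximal ideal of $\mathcal{O}_{X,x}$. This means that $X$ is smooth at
$x$ and $L$ is not tangent there. If that holds at all points of $L \cap X$, then there
are $p$ of them, by B\'ezout's Theorem. This proves the first equality.
The pairs $(x,L)$ with $x \in L \cap X$ at which the condition fails are cut out by
Jacobian minors, so their image $\mathcal{B}_X$ is closed. This proves the second.

By (\ref{eq:union}) and Theorem \ref{thm:main}, we have $\mathcal{B}_X = \mathcal{H}_X$ if
$X$ is smooth, and also whenever $\mathcal{B}_X$ is irreducible. If ${\rm Sing}(X)$ has
codimension $\geq 2$ in $X$, then $\mathcal{S}_X$ has codimension $\geq 2$ in $G$, so
$\mathcal{H}_X$ is the only hypersurface in $\mathcal{B}_X$.
Extra components do occur, even under that hypothesis.

\begin{example}[Nodes] \rm
Let $X$ be a nodal cubic in $\PP^2$. By B\'ezout's Theorem, no line through the node is
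tangent at a smooth point. So $\mathcal{B}_X$ is the union of two different irreducible
curves, $\mathcal{H}_X$ and the line $\mathcal{S}_X$.

Next let $X \subset \PP^4$ be a surface whose only singularity is a point $q$ where two
smooth sheets cross transversally, such as a general projection of a smooth quartic scroll
in $\PP^5$. A general plane $L$ through $q$ is transverse to both sheets. It is transverse
to $X$ elsewhere, by Bertini's Theorem. Hence no plane near $L$ is tangent to $X$, and
$L \notin \mathcal{H}_X$. Here $\mathcal{S}_X$ is a component of $\mathcal{B}_X$ of
codimension $2$ in $G$.
\hfill $\Diamond$
\end{example}

Neither variety in this example is normal. For generic projections of normal varieties,
Liu and Zhang \cite[Section 3]{LZ} exclude extra components by Zariski--Nagata purity.
In our setting the classical idea of moving a point along vector fields
(cf.~\cite{Ros}) gives a direct argument.

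\begin{proposition}
If $X$ is normal then $\mathcal{B}_X = \mathcal{H}_X$.
\end{proposition}

\begin{proof}
Let $L \notin \mathcal{H}_X$ and $q \in L \cap X$. By (\ref{eq:union}), it suffices to show
that $X$ is smooth at $q$. Choose affine coordinates in which $q = 0$ and $L$ is the kernel
of $\pi = (x_1,\ldots,x_d)$. The fibers of $\pi$ over a Zariski neighborhood of
$0 \in \CC^d$ lie outside $\mathcal{H}_X$. So $q$ has a Zariski neighborhood $U \subset X$
such that $x_1,\ldots,x_d$ are local coordinates at every point of $U_{\rm reg}$.

The vector fields $\partial/\partial x_1,\ldots,\partial/\partial x_d$ on $U_{\rm reg}$
have regular components $\partial x_j/\partial x_i$. By normality these extend to $U$, and
hence to holomorphic functions near $0$ in $\CC^n$. We obtain vector fields
$\xi_1,\ldots,\xi_d$ near $0 \in \CC^n$ that are tangent to $X_{\rm reg}$ and satisfy
$\xi_i(x_j) = \delta_{ij}$ for $j \leq d$. If a holomorphic function $h$ vanishes on $X$,
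then so do all $\xi_i^k h$. By Taylor's formula, the local flows of the $\xi_i$ preserve
$X$. Being invertible, they also preserve ${\rm Sing}(X)$.

Following these flows in turn, for small complex times $y_1,\ldots,y_d$, carries $q$ to a
point over $(y_1,\ldots,y_d)$. If $q$ were singular, then the image of ${\rm Sing}(X)$
under $\pi$ would contain a neighborhood of $0$ in $\CC^d$.
This is impossible because $\dim {\rm Sing}(X) < d$.
\end{proof}

\begin{small}
\begin{thebibliography}{99}
\setlength{\itemsep}{0pt}

\bibitem{BB} V.~Borovik and C.~Briand:
{\em Degenerating discriminants}, arXiv:2607.17966.

\bibitem{Bur} P.~B\"urgisser:
{\em Condition of intersecting a projective variety with a varying linear subspace},
SIAM J.~Appl.~Algebra Geom.~{\bf 1} (2017) 111--125.

\bibitem{GKZ} I.M.~Gel'fand, M.M.~Kapranov and A.V.~Zelevinsky:
{\em Discriminants, Resultants and Multidimensional Determinants},
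Birkh\"auser, Boston, 1994.

\bibitem{Har} R.~Hartshorne:
{\em Algebraic Geometry}, Graduate Texts in Mathematics {\bf 52}, Springer, 1977.

\bibitem{Jou} J.-P.~Jouanolou:
{\em Th\'eor\`emes de Bertini et Applications},
Progress in Mathematics {\bf 42}, Birkh\"auser, Boston, 1983.

\bibitem{Kat} N.~Katz:
{\em Pinceaux de Lefschetz: th\'eor\`eme d'existence}, SGA 7 II, Expos\'e XVII,
Lecture Notes in Mathematics {\bf 340}, Springer, 1973.

\bibitem{Koh} K.~Kohn:
{\em Coisotropic hypersurfaces in Grassmannians},
J.~Symbolic Comput.~{\bf 103} (2021) 157--177.

\bibitem{LZ} S.-Y.~Liu and Y.~Zhang:
{\em On the discriminant locus of a generic projection}, arXiv:2603.21518.

\bibitem{MRWW} L.~Maxim, J.I.~Rodriguez, B.~Wang and L.~Wu:
{\em Linear optimization on varieties and Chern-Mather classes}, arXiv:2208.09073.

\bibitem{PSS} E.~Pratt, L.~Sodomaco and B.~Sturmfels:
{\em Multigraded Hurwitz forms}, arXiv:2602.19563.

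\bibitem{Ros} H.~Rossi:
{\em Vector fields on analytic spaces}, Ann.~of Math.~{\bf 78} (1963) 455--467.

\bibitem{Stu} B.~Sturmfels:
{\em The Hurwitz form of a projective variety},
J.~Symbolic Comput.~{\bf 79} (2017) 186--196, arXiv:1410.6703.

\bibitem{WZ} J.~Weyman and A.~Zelevinsky:
{\em Multiplicative properties of projectively dual varieties},
Manuscripta Math.~{\bf 82} (1994) 139--148.

\end{thebibliography}
\end{small}

\end{document}
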